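# Cohen's structure theorem for maximal valued fields

Claude

*Autonomous unpublished manuscript*

## Abstract

A complete discretely valued field contains a copy of its residue field or, in mixed characteristic, of the Cohen ring of its residue field. We show that this fails for maximal (that is, spherically complete) valued fields, even in rank 1 with algebraically closed residue field. We determine all value groups, and all residue fields, for which it remains true. The residue fields are precisely those with a separating transcendence basis over the prime field. For perfect residue fields we decide every pair of residue field and value group.

## Contents

1. Coefficient rings of maximal fields
2. Chains of cosets and the existence of sections
3. Maximal fields without Teichmüller representatives
4. A test field for separating transcendence bases
5. Appendix: Chains of separable extensions

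## 1 Coefficient rings of maximal fields

Throughout, $p$ is a prime and $(M,v)$ is a valued field of residue characteristic $p$. Its value group is $\Gamma$, written additively. Its valuation ring is $\mathcal O$, with maximal ideal $\mathcal M$ and residue field $k$. We put $e=vp$, so that $e=\infty$ if and only if $M$ has characteristic $p$. We call $(k,\Gamma,e)$ the **type** of $(M,v)$.

An extension of valued fields is **immediate** if it changes neither the value group nor the residue field. A valued field is **maximal** if it has no proper immediate extension. Every valued field has a maximal immediate extension, maximal fields are henselian, and the power series fields $k((t^\Gamma))$ are maximal [KR]. A valued field is maximal if and only if it is spherically complete [KA, Theorem 4].

Let $C(k)$ be the Cohen ring of $k$: the complete discrete valuation ring with uniformizer $p$ and residue field $k$. We say that $(M,v)$ **has a coefficient ring** if some ring homomorphism $C(k)\to\mathcal O$ induces the identity on $k$. In characteristic $p$ this means that $\mathcal O$ contains a field of representatives for $k$.

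Every complete discretely valued field has a coefficient ring [T], [C], and the structure theory of these fields rests on this fact. For general valuations, maximality takes over the role of completeness. So the first question for a structure theory is:

**Does every maximal valued field have a coefficient ring?**

The answer is known to be positive in the following cases.

- The field $k$ has a separating transcendence basis over its prime field. Here Hensel's Lemma suffices, as it does in residue characteristic 0.
- The field $M$ has characteristic $p$ and the valuation is discrete of finite rank (cf. [ML1]).
- The field $M$ has characteristic $p$ and satisfies Kaplansky's Hypothesis A, which requires in particular that $k$ be perfect and $\Gamma$ be $p$-divisible. Then $M$ is a power series field with a factor set [KA, Theorem 6]. Poonen [P] gives a mixed characteristic counterpart for algebraically closed $k$ and divisible $\Gamma$.

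Kaplansky also showed that maximal immediate extensions need not be unique without Hypothesis A. That does not decide our question, and we know of no earlier answer to it. The answer is negative.

**Theorem 1** *Both in characteristic $p$ and in characteristic $0$, there are maximal valued fields of rank 1, with algebraically closed residue field of characteristic $p$, which have no coefficient ring.*

In particular, these fields are not power series fields, with or without a factor set. Their valuation rings are linearly compact, so Cohen's theorem does not extend to linearly compact local rings. Two questions follow:

**A)** For which value groups does every maximal field have a coefficient ring?

**B)** For which residue fields does every maximal field have a coefficient ring?

Let $0<e\in\Gamma\cup\{\infty\}$. A **collapsing sequence below $e$** is a sequence $(\delta_j)_{j\ge0}$ in $\Gamma$ such that
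$$0<p\delta_{j+1}<\delta_j<e\quad\text{for all } j .$$

**Theorem 2** *Fix $\Gamma$ and $e$. All maximal fields with value group $\Gamma$ and $vp=e$ have a coefficient ring if and only if $\Gamma$ contains no collapsing sequence below $e$.*

For question B), maximality gives nothing beyond Hensel's Lemma.

**Theorem 3** *For a field $k$ of characteristic $p$, the following are equivalent:*

*a) every maximal field of characteristic $p$ with residue field $k$ has a coefficient ring,*

*b) every maximal field of characteristic $0$ with residue field $k$ has a coefficient ring,*

*c) $k$ has a separating transcendence basis over $\mathbb F_p$.*

For example, these conditions fail for $k=\mathbb F_p((u))$, since a separating transcendence basis is a $p$-basis. A perfect field satisfies them only if it is algebraic over $\mathbb F_p$. For all other perfect fields we can say exactly which value groups are responsible.

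**Theorem 4** *Let $k$ be perfect and not algebraic over $\mathbb F_p$. All maximal fields of type $(k,\Gamma,e)$ have a coefficient ring if and only if $\Gamma\setminus p\Gamma$ contains no collapsing sequence below $e$.*

**Corollary 5** *Let $k$ be as in Theorem 4, and let $0\ne\Gamma\subseteq\mathbb R$. All maximal fields of type $(k,\Gamma,e)$ have a coefficient ring if and only if $\Gamma$ is cyclic or $p$-divisible.*

We prove the positive statements in Section 2. The counterexamples of Section 3 use towers of $p$-th roots in which each radicand is perturbed before its root is taken. Kuhlmann [KU, Section 4] used such towers to make an additive equation unsolvable in a henselian defectless field. His equation becomes solvable in the maximal immediate extensions. Our obstruction is visible on leading terms, so it survives in all of them.

Theorem 3 is proved in Section 4, with the field theory deferred to the Appendix. It is an analogue for fields of Griffith's solution [G] of Baer's splitting problem for abelian groups. The passage to a countable chain of subfields is modelled on the group theoretic arguments of [G] and [H].

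We do not determine all pairs $(k,\Gamma)$ with $k$ imperfect. If such a $k$ has a perfect subfield which is not algebraic over $\mathbb F_p$, then Proposition 9 and Theorem 12 show that the criterion of Theorem 2 applies to $k$ itself. For the remaining fields we leave open, for instance:

**For which $k$ do all maximal fields of type $(k,\mathbb Q,\infty)$ have a coefficient ring?**

## 2 Chains of cosets and the existence of sections

**Lemma 6** *If $(M,v)$ is maximal, then every chain of cosets of ideals of $\mathcal O$ has a common element. Hence $\mathcal O/\bigcap I_\nu\cong\varprojlim\mathcal O/I_\nu$ for every chain of ideals $I_\nu$.*

Proof: We may assume that the chain has no least member. For each member $B$ choose a smaller member $B'$ and elements $a\in B'$, $b\in B\setminus B'$. The closed ball $a+(a-b)\mathcal O$ lies between $B'$ and $B$. Any two of these balls meet, so by spherical completeness they have a common element. □

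Let $R$ be a local ring and $k'$ a subfield of its residue field. A **section over $k'$** is a ring homomorphism $k'\to R$ whose composition with the residue map is the inclusion of $k'$. The next lemma is standard: algebraically independent elements can be lifted freely, and a simple root has at most one lift.

**Lemma 7** *Let $k'\subseteq k''$ be subfields of the residue field of $R$, and let $T$ be a separating transcendence basis of $k''|k'$. A section over $k'$, together with a choice of lifts of the elements of $T$, extends to at most one section over $k''$. If $R$ is henselian, the extension exists.*

We can treat both characteristics at once by working modulo $p$.

**Lemma 8** *A maximal field has a coefficient ring if and only if there is a section $k\to\mathcal O/p\mathcal O$.*

Proof: Only the "if" part in characteristic 0 needs an argument. The ring $C(k)$ is formally smooth over $\mathbb Z_{(p)}$ for the $p$-adic topology [M, Theorems 26.9 and 28.10]. So the map $C(k)\to k\to\mathcal O/p\mathcal O$ lifts step by step to the rings $\mathcal O/p^n\mathcal O$. Lemma 6 yields a map $C(k)\to\mathcal O/\mathfrak p$, where $\mathfrak p$ is the prime ideal $\bigcap p^n\mathcal O$.

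The valuation ring $\mathcal O_{\mathfrak p}$ is henselian of residue characteristic 0. By Lemma 7 it has a section over its whole residue field. This section maps $\mathcal O/\mathfrak p$ into $\mathcal O$, because $\mathcal O$ is the preimage of $\mathcal O/\mathfrak p$ in $\mathcal O_{\mathfrak p}$. □

**Proposition 9** *If $\Gamma$ contains no collapsing sequence below $e$, then every maximal field of type $(k,\Gamma,e)$ has a coefficient ring.*

Proof: Consider the pairs $(I,\phi)$ where $I$ is an ideal with $p\mathcal O\subseteq I\subseteq\mathcal M$ and $\phi:k\to\mathcal O/I$ is a section. By Lemma 6 and Zorn's Lemma, there is a pair which cannot be lifted to a pair with a smaller ideal. Since $k$ is formally smooth over $\mathbb F_p$ [M, Theorem 26.9], $\phi$ lifts to $\mathcal O/(I^2+p\mathcal O)$. Hence $I=I^2+p\mathcal O$.

Suppose that $I\ne p\mathcal O$. The ideals of $\mathcal O$ form a chain, so $I=I^2=I^{p+1}$. Thus for every nonzero $x\in I$ there is $x'\in I$ with $(p+1)vx'\le vx$. Starting from $x\in I\setminus p\mathcal O$, we obtain a collapsing sequence below $e$. This contradiction shows that $I=p\mathcal O$, and Lemma 8 applies. □

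For perfect $k$ a weaker hypothesis suffices. Consider cosets $a+I$ with $a\in\mathcal O$ and $p\mathcal O\subseteq I\subseteq\mathcal M$. Call such a coset **good** if it contains a $p^n$-th power for every $n$. As Frobenius is additive modulo $p$, we have:

$$\{z\in\mathcal O\mid z^{p^n}\in a+I\}\ \text{ is empty or a coset of an ideal.}\tag{1}$$

**Lemma 10** *Let $(M,v)$ be maximal with $k$ perfect, and assume that $\Gamma\setminus p\Gamma$ contains no collapsing sequence below $e$. Then every good coset contains a good coset of $p\mathcal O$.*

Proof: By (1) and Lemma 6, the intersection of a chain of good cosets is good. So the given coset contains a minimal good coset $B=a+I$. Suppose that $I\neq p\mathcal O$. Then $\Sigma=\{vx\mid x\in I\setminus p\mathcal O\}$ is nonempty. We claim:

*for all $\gamma\in\Sigma$ and $n\in\mathbb N$ there are $m\ge n$ and $\delta\in\Gamma\setminus p\Gamma$ with $p^m\delta\in\Sigma$ and $p^m\delta\le\gamma$.*

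Take a $p^n$-th power $x_0\in B$ and put $B'=\{x\mid v(x-x_0)>\gamma\}$. This coset is properly contained in $B$, so it is not good. Let $m\ge n$ be largest such that $B'$ contains a $p^m$-th power $x=y^{p^m}$. Then $v(x-z^{p^{m+1}})\le\gamma<e$ for all $z\in\mathcal O$.

These values have a maximum $\gamma'$. (This is a case of the optimal approximation property of images of polynomials [KU, Lemma 12].) Indeed, let $\alpha$ run through these values. By (1) the sets $\{z\in\mathcal O\mid v(x-z^{p^{m+1}})\ge\alpha\}$ form a chain of cosets, and a common element $z$ attains the maximum. Since $B$ contains a $p^{m+1}$-th power, $\gamma'\in\Sigma$.

We have $x-z^{p^{m+1}}\equiv(y-z^p)^{p^m}$ modulo $p$. Therefore $\gamma'=p^m\delta$ with $\delta=v(y-z^p)$. If $\delta$ were in $p\Gamma$, then, $k$ being perfect, there would be $z'\in\mathcal O$ with $v(y-z^p-z'^p)>\delta$. Then $z+z'$ would give a value larger than $\gamma'$. This proves the claim.

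Iterating it, we get integers $m_0<m_1<\cdots$ and positive $\delta_j\notin p\Gamma$ with
$$e>p^{m_0}\delta_0\ge p^{m_1}\delta_1\ge\cdots .$$
Hence $p\delta_{j+1}\le\delta_j$. Equality is impossible because $\delta_j\notin p\Gamma$. So $(\delta_j)$ is a collapsing sequence below $e$, a contradiction. □

**Proposition 11** *Under the assumptions of Lemma 10, $(M,v)$ has a coefficient ring.*

Proof: Take $a\in k$. Its residue class is good because $k$ is perfect. By Lemma 10 it contains a good coset $z_0+p\mathcal O$. If $z_j+p\mathcal O$ is good, then $\{z\in\mathcal O\mid z^p\in z_j+p\mathcal O\}$ is a good coset, so it contains a good coset $z_{j+1}+p\mathcal O$. Thus $a$ has a lift to $\mathcal O/p\mathcal O$ with a compatible system of $p^j$-th roots.

Doing this for all $a$ in a transcendence basis $T$ of $k|\mathbb F_p$ gives a section over the perfect field $\mathbb F_p(T^{1/p^\infty})$. The ring $\mathcal O/p\mathcal O$ is henselian, so Lemma 7 extends the section to $k$. Now apply Lemma 8. □

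## 3 Maximal fields without Teichmüller representatives

**Theorem 12** *Let $k$ be a field of characteristic $p$, and let $(\delta_j)$ be a collapsing sequence below $e$ in $\Gamma$. If $k$ is perfect, assume that no $\delta_j$ lies in $p\Gamma$. Then there is a maximal field of type $(k,\Gamma,e)$ with the following property: if $z_0,z_1,\ldots\in\mathcal O$ and $z_{j+1}^p\equiv z_j$ modulo $p\mathcal O$ for all $j$, then the residue of $z_0$ is algebraic over $\mathbb F_p$.*

We first construct the field.

**The coarsening.** The set $\Delta=\{\gamma\in\Gamma\mid|\gamma|<\delta_j\text{ for all }j\}$ is a convex subgroup. The images $\bar\delta_j$ of the $\delta_j$ in $\Gamma/\Delta$ are positive and satisfy $p\bar\delta_{j+1}\le\bar\delta_j$. Every positive element of $\Gamma/\Delta$ exceeds almost all of them.

If $e=\infty$, let $K$ be the fraction field of the group ring $\mathbb F_p[t^\Gamma]$, with its $t$-adic valuation $v$. If $e<\infty$, use the ring $\mathbb Z[t^\Gamma]/(t^e-p)$ instead. Its elements are uniquely finite sums $\sum c_\gamma t^\gamma$, where $c_\gamma\in\mathbb Z[1/p]$ and $\gamma$ runs through representatives of $\Gamma/\mathbb Ze$. The nonzero terms have distinct values $v_p(c_\gamma)e+\gamma$, and taking the least of them defines a valuation $v$.

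In both cases $(K,v)$ has type $(\mathbb F_p,\Gamma,e)$. Let $w$ be the coarsening of $v$ with value group $\Gamma/\Delta$. Its residue field is $\mathbb F_p(t^\Delta)$. We view this as a subfield of the power series field
$$F=k((t^\Delta)),$$
whose valuation we call $\bar v$.

**The elements to be perturbed.** Put
$$P=\bigcap_j F^{p^j},\qquad \Delta_0=\bigcap_j p^j\Delta,\qquad P_0=\mathbb F_p(t^{\Delta_0}).$$
Then $P_0\subseteq P$ are perfect fields. Choose a transcendence basis $T$ of $P|P_0$. If $k$ is imperfect, choose $u\in k\setminus k^p$ and put $U=\{u\}$. Otherwise put $U=\emptyset$.

The set $T\cup U$ is algebraically independent over $\mathbb F_p(t^\Delta)$. Indeed, the value group of $P$ lies in $\Delta_0$. Its residue field is a perfect subfield of $k$, so $u$ is transcendental over it. Consider the products of a monomial in $U$ and an element $t^\delta$, with $\delta$ running through representatives of $\Delta/\Delta_0$. Comparing values and residues shows that they are linearly independent over $P$. So a relation among the elements of $T\cup U$ would yield one among the elements of $T$ over $P_0$.

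**The field.** We extend $(K,w)$ by steps of two kinds. Either we adjoin an indeterminate with the Gauss valuation, or we adjoin a root of a monic polynomial with irreducible reduction. Neither step changes the value group of $w$.

First we adjoin indeterminates $x_{s,0}$ with $w$-residue $s$, for $s\in T$. If $k$ is imperfect, we also adjoin $\tilde u$ with $w$-residue $u$. We set
$$\pi_j=t^{\delta_{2j+2}}\ \text{ if $k$ is perfect},\qquad \pi_j=\tilde u\,t^{p\delta_{2j+2}}\ \text{ otherwise}.$$
In both cases
$$0<p\,w\pi_{j+1}<w\pi_j<wp\qquad\text{and}\qquad p^j\,w\pi_j\le\bar\delta_{j+1}.\tag{2}$$
Next we adjoin, for all $s\in T$ and $j\ge0$, elements satisfying
$$x_{s,j+1}^p=x_{s,j}-\pi_j\,x_{s,0}.\tag{3}$$
These are steps of the second kind, and $x_{s,j}$ has $w$-residue $s^{1/p^j}$. By further steps we reach a field $(L,w)$ with residue field $F$.

The composition of $w$ with $\bar v$ extends $v$ from $K$ to $L$, and has value group $\Gamma$ and residue field $k$. Let $(M,v)$ be any maximal immediate extension of $(L,v)$. We again write $w$ for the coarsening on $M$, and $\mathcal O_w$ for its valuation ring. The residue field of $(M,w)$ is an immediate extension of the maximal field $(F,\bar v)$, so it equals $F$.

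**Lemma 13** *If $c\in\mathcal O_w$ has its $w$-residue in $P\setminus\{0\}$, then $w(y^p+\pi_jc)\le w\pi_j$ for all $y\in M$.*

Proof: We can write $c=c_0^p(1+\mu)$ with $w\mu>0$, and hence $v\mu>0$. If $k$ is perfect, then $v(\pi_jc)\notin p\Gamma$. If not, then $\pi_jc$ is a $p$-th power times a unit with $v$-residue $u\notin k^p$. In either case no $p$-th power cancels the leading term of $\pi_jc$. So $v(y^p+\pi_jc)\le v(\pi_jc)$, and we pass to $\Gamma/\Delta$. □

**Proof of Theorem 12:** Suppose that $(z_j)$ is as in the theorem, but that the $v$-residue of $z_0$ is transcendental over $\mathbb F_p$. The $w$-residue $b$ of $z_0$ lies in $P$. It is transcendental over $P_0$, because $(P_0,\bar v)$ has residue field $\mathbb F_p$.

Consider the perfect ring $A=\mathbb F_p[t^{\Delta_0}][b^{1/p^\infty}]\subseteq P$. The assignments $t^\delta\mapsto t^\delta$ and $b^{1/p^j}\mapsto z_j$ define a homomorphism
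$$\psi:A\longrightarrow\mathcal O_w/p\mathcal O_w$$
which lifts the inclusion $A\subseteq F$.

Since $b$ is algebraic over $P_0(T)$ but not over $P_0$, the set $T$ is algebraically dependent over $A$. Choose distinct $s_1,\ldots,s_r\in T$ and a nonzero polynomial $g\in A[X_1,\ldots,X_r]$ of least degree with $g(s_1,\ldots,s_r)=0$. By minimality, $g$ is not a $p$-th power. As $A$ is perfect, some partial derivative of $g$ is therefore nonzero. Again by minimality, the elements
$$d_i=\frac{\partial g}{\partial X_i}(s_1,\ldots,s_r)\in P$$
are not all zero.

Let $g_j$ be obtained from $g$ by taking $p^j$-th roots of the coefficients and applying $\psi$. Write $x_j=(x_{s_1,j},\ldots,x_{s_r,j})$, and let $y_j\in\mathcal O_w$ represent $g_j(x_j)$. Then $wy_0>0$. By (3),
$$y_{j+1}^p\equiv g_j(x_j-\pi_jx_0)\pmod{p\mathcal O_w}.$$
Taylor expansion and the inequality $w\pi_j<wp$ give
$$y_j=y_{j+1}^p+\pi_jc_j,\tag{4}$$
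where $c_j\in\mathcal O_w$ has $w$-residue $\bar c_j=\sum_i d_i^{1/p^j}s_i\in P$.

We have $\bar c_j^{\,p^j}=\sum_i d_is_i^{p^j}$. The $s_i$ are linearly independent over $\mathbb F_p$, so the Moore matrix $(s_i^{p^j})$ is invertible for any $r$ consecutive values of $j$. Hence $\bar c_j\ne0$ for infinitely many $j$.

Take such a $j$. By (4) and Lemma 13, $wy_j\le w\pi_j$. If $i\geq 1$ and $wy_i\le w\pi_i$, then (2) and (4) give $wy_{i-1}=p\,wy_i<w\pi_{i-1}$. Descending from $i=j$, we find
$$wy_0=p^j\,wy_j\le p^j\,w\pi_j\le\bar\delta_{j+1}.$$
This holds for infinitely many $j$, contradicting $wy_0>0$. □

Suppose that $k$ has a perfect subfield containing a transcendental element $a$. Then the field of Theorem 12 has no coefficient ring. For if $\phi:k\to\mathcal O/p\mathcal O$ were a section, representatives $z_j$ of $\phi(a^{1/p^j})$ would contradict the theorem.

**Proof of Theorems 2 and 4:** The conditions are sufficient by Propositions 9 and 11. They are necessary by the preceding remark, where for Theorem 2 we take $k=\mathbb F_p(a^{1/p^\infty})(u)$ with indeterminates $a,u$. □

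**Proof of Corollary 5 and Theorem 1:** If $\Gamma$ is cyclic or $p$-divisible, then $\Gamma\setminus p\Gamma$ contains no collapsing sequence. Otherwise $\Gamma\setminus p\Gamma$ is dense in $\mathbb R$, so it contains one below any $e$. For Theorem 1, let $k$ be the algebraic closure of $\mathbb F_p(a)$, let $\Gamma=\mathbb Z_{(p)}$, and let $e=\infty$ or $e=1$. □

## 4 A test field for separating transcendence bases

We use the following standard facts (cf. [M, §26]).

- An extension $k|E$ is separable if and only if a $p$-basis of $E$ remains $p$-independent in $k$.
- A finitely generated separable extension has a separating transcendence basis, which can be chosen among any given finite set of generators.
- For $s\in E$ and $B\subseteq E$, we have $s\in E^p(B)$ if and only if $ds$ lies in the span of $dB$ in the module $\Omega_E$ of absolute differentials.

The next two lemmas are proved in the Appendix. In them, "separably generated" means "having a separating transcendence basis over $\mathbb F_p$".

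**Lemma 14** *Every field of characteristic $p$ is the union of a chain $k_0\subseteq k_1\subseteq\cdots$ of separably generated subfields.*

**Lemma 15** *Let $k$ be the union of a chain $K_0\subseteq K_1\subseteq\cdots$ of subfields. Assume that each $k|K_n$ is separable, and that each $K_n$ lies in a separably generated subfield $k_n$ of $k$. Then $k$ is separably generated.*

Fix a field $k$ of characteristic $p$, a chain $(k_n)$ as in Lemma 14, and separating transcendence bases $T_n$ of $k_n|\mathbb F_p$. We construct a maximal field in which any section over $k$ produces a chain as in Lemma 15.

**The value group.** Let $\Gamma$ be the free abelian group on symbols $\delta_{n,c}$, for $n\ge0$ and $c\in T_n$. Fix a linear order on each $T_n$. For $\gamma=\sum m_{n,c}\delta_{n,c}\ne0$, take the least $n$ for which some $m_{n,c}$ is nonzero. The sign of $\gamma$ is that of $\sum_c m_{n,c}$. If this sum vanishes, it is that of the first nonzero $m_{n,c}$. This orders $\Gamma$, and
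$$0<\delta_{n,c}<\delta_{n,c'}+\delta_{n,c''}\quad\text{for all }c,c',c''\in T_n.\tag{5}$$
The subgroup $\Gamma_n$ generated by the $\delta_{i,c}$ with $i\ge n$ is convex, and $\bigcap\Gamma_n=0$.

**The field.** Let $L_n$ be the henselization of $k_n(t^\Gamma)$. By Lemma 7 there is a section $\sigma_n$ over $k_n$, with values in the valuation ring of $L_{n+1}$, such that
$$\sigma_n(c)=c+t^{\delta_{n,c}}\quad\text{for } c\in T_n.$$
The map $\sum a_\gamma t^\gamma\mapsto\sum\sigma_n(a_\gamma)t^\gamma$ preserves leading terms. So it extends to an embedding $L_n\to L_{n+1}$ of valued fields. The direct limit $L$ along these embeddings has value group $\Gamma$ and residue field $k$. Let $(M,v)$ be a maximal immediate extension of $L$.

The inclusions $k_n\subseteq L_n$ give sections $\iota_n:k_n\to\mathcal O$. Let $J_n$ be the ideal of $\mathcal O$ generated by the $t^{\delta_{n,c}}$ with $c\in T_n$. Let $\partial_c$ be the partial derivations of $k_n$ with respect to $T_n$. For $y\in k_n$ we have
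$$\iota_ny\equiv\iota_{n+1}y+\sum_{c\in T_n}\iota_{n+1}(\partial_cy)\,t^{\delta_{n,c}}\pmod{J_n^2}.\tag{6}$$
Indeed, the sum is finite, and both sides define sections $k_n\to\mathcal O/J_n^2$. They agree on $T_n$, so they are equal by Lemma 7.

**Proposition 16** *If $(M,v)$ has a coefficient ring, then $k$ is separably generated.*

Proof: Let $\phi:k\to\mathcal O$ be a section. The prime ideals $\mathfrak p_n=\{x\mid vx>\Gamma_n\}$ increase with $n$ and have union $\mathcal M$. Moreover, $J_n\subseteq\mathfrak p_{n+1}$. Define subfields
$$K_n=\{y\in k_n\mid\phi y\equiv\iota_ny\bmod\mathfrak p_n\}.$$
By (6), $\iota_n$ and $\iota_{n+1}$ agree on $k_n$ modulo $\mathfrak p_{n+1}$. Hence $K_n\subseteq K_{n+1}$. If $y\in k_i$, then $\phi y-\iota_iy\in\mathfrak p_n$ for some $n\ge i$, and then $y\in K_n$. So $k=\bigcup K_n$. By Lemma 15 it remains to show that each $k|K_j$ is separable.

Choose a maximal subset $B$ of $K_j$ which is $p$-independent in $k$. Each $s\in K_j$ is uniquely a finite sum
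$$s=\sum_m m\,\lambda_m^p\qquad(\lambda_m\in k),$$
where $m$ runs through monomials in $B$ with exponents less than $p$. We show that all $\lambda_m$ lie in $K_j$. Then $B$ is a $p$-basis of $K_j$, and we are done.

The monomials $m$ are linearly independent over $k^p$. Therefore
$$v\Big(\sum_m\phi(m)\,y_m^p\Big)=p\min_m vy_m\quad\text{for all }y_m\in M.\tag{7}$$

Suppose that $n\ge j$ and that all $\lambda_m$ lie in $k_{n+1}$. Put
$$D=\sum_m\phi(m)(\phi\lambda_m-\iota_{n+1}\lambda_m)^p=\phi s-\sum_m\phi(m)(\iota_{n+1}\lambda_m)^p.$$
Since $s$ and all $m$ lie in $K_n$, we may replace $\phi$ by $\iota_n$ on the right, modulo $\mathfrak p_n$. Then (6) gives
$$D\equiv\sum_{c\in T_n}\iota_{n+1}(d_c)\,t^{\delta_{n,c}}\pmod{J_n^2+\mathfrak p_n},\qquad d_c=\partial_cs-\sum_m\lambda_m^p\,\partial_cm.$$
If some $d_c$ were nonzero, then by (5) the value $vD$ would be one of the $\delta_{n,c}$. These do not lie in $p\Gamma$, which contradicts (7).

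So all $d_c$ vanish, that is, $ds=\sum\lambda_m^p\,dm$ in $k\otimes_{k_n}\Omega_{k_n}$. Hence $ds$ lies in the span of $dB$ in $\Omega_{k_n}$, and $s\in k_n^p(B)$. By uniqueness, all $\lambda_m$ lie in $k_n$. Descending induction on $n$ now shows that they lie in $k_j$.

Finally,
$$\sum_m\phi(m)(\phi\lambda_m-\iota_j\lambda_m)^p\equiv\phi s-\iota_js\equiv0\pmod{\mathfrak p_j}.$$
By (7), and since $\mathfrak p_j$ is prime, each $\phi\lambda_m-\iota_j\lambda_m$ lies in $\mathfrak p_j$. Thus $\lambda_m\in K_j$. □

**Proof of Theorem 3:** By Lemmas 7 and 8, c) implies a) and b). By Proposition 16, a) implies c).

Assume b), and let $M$ be a maximal field of characteristic $p$ with residue field $k$. Give the fraction field of $C(M)$ the composition of its $p$-adic valuation with $v$. A composition of maximal valuations is maximal, so by b) this field has a coefficient ring. Its valuation ring maps onto $\mathcal O$, inducing the identity on $k$. So $M$ has a coefficient ring too, and a) holds. □

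## 5 Appendix: Chains of separable extensions

Call a subfield $E$ of $k$ **pure** if $k|E$ is separable. If $B$ is a $p$-basis of $k$ and
$$E=E^p(B\cap E),\tag{8}$$
then $E$ is pure. Property (8) is preserved under composita. Every element of $k$ lies in a countable subfield satisfying (8): expand it with respect to $B$, adjoin the finitely many coefficients and elements of $B$ that occur, and repeat.

**Proof of Lemma 14:** By the preceding remarks, $k$ is the union of a continuous well-ordered chain of pure subfields $E_\alpha$, with $E_0=\mathbb F_p$ and each $E_{\alpha+1}|E_\alpha$ countably generated. We construct chains $(k_{\alpha,n})_n$ with union $E_\alpha$, and separating transcendence bases $T_{\alpha,n}$ of $k_{\alpha,n}|\mathbb F_p$ which increase with $\alpha$. We start with $k_{0,n}=\mathbb F_p$ and take unions at limits.

Let $E_{\alpha+1}=E_\alpha(a_1,a_2,\ldots)$. For each $m\ge0$ choose a separating transcendence basis $Y_m\subseteq\{a_1,\ldots,a_m\}$ of $E_\alpha(a_1,\ldots,a_m)|E_\alpha$. For all large $n$, the elements $a_1,\ldots,a_m$ are already separable algebraic over $k_{\alpha,n}(Y_m)$. So there is a nondecreasing unbounded function $m(n)$ such that this holds for every pair $(m(n),n)$. Put
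$$k_{\alpha+1,n}=k_{\alpha,n}(a_1,\ldots,a_{m(n)}),\qquad T_{\alpha+1,n}=T_{\alpha,n}\cup Y_{m(n)}.$$
The fields $k_n=\bigcup_\alpha k_{\alpha,n}$ are as required. □

We need two classical facts on separability (cf. [ML2]), and include their proofs.

**Lemma 17** *a) The intersection of two pure subfields is pure.*

*b) Let $E\subseteq N\subseteq E(Y)^{\rm sep}$ with $Y$ finite, and let $X\subseteq N$ be finite. Then $N$ is separable algebraic over a finitely generated extension of $E$ containing $X$.*

Proof: a) Take a minimal linear dependence over $k^p$ among elements of $E_1\cap E_2$, with one coefficient equal to 1. The coefficients are then unique. By linear disjointness they lie in $E_1^p\cap E_2^p=(E_1\cap E_2)^p$.

b) Choose a transcendence basis $Z$ of $N|E$, and a transcendence basis $Z'$ of $E(Y,Z)|E(Z)$. If $N'|E(Z)$ is a finite subextension of $N|E(Z)$, then its inseparable degree satisfies
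$$[N':E(Z)]_i=[N'(Z'):E(Z,Z')]_i\le[E(Y,Z):E(Z,Z')]_i,$$
because $N'(Y,Z')$ is separable algebraic over $E(Y,Z)$. Choose $N'\supseteq X$ for which this degree is maximal. □

**Proof of Lemma 15:** Let $T_n$ be a separating transcendence basis of $k_n|\mathbb F_p$. Choose $p$-bases $B_n$ of $K_n$ which increase with $n$. Their union $B$ is a $p$-basis of $k$. Call a subfield $E$ **closed** if it satisfies (8) and if, for every $n$, the set $T_n\setminus E$ is algebraically independent over $E$. The prime field is closed, and so is the union of a chain of closed fields.

*Step 1: if $E$ is closed and $a\in k$, then $E(a)$ lies in a closed field which is countably generated over $E$.*

Starting from $E(a)$, we form a chain of finitely generated extensions of $E$. We use two operations on the current field $E'$. The first adjoins what occurs in the expansions, with respect to $B$, of the generators of $E'|E$.

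The second depends on $n$. It adjoins a finite set $Y\subseteq T_n\setminus E$ for which $\operatorname{trdeg}E'(Y)|E(Y)$ is minimal. By additivity of transcendence degrees, $T_n\setminus(E\cup Y)$ is then algebraically independent over $E'(Y)$. If each operation is performed infinitely often, for every $n$, then the union of the chain is closed.

*Step 2: if $E$ is closed and $X\subseteq k$ is finite, then there are a finite set $Y$ and a pure field $N$ with $E(X)\subseteq N\subseteq E(Y)^{\rm sep}$.*

Choose $n$ with $X\subseteq K_n$, and a finite $Y\subseteq T_n$ such that $X$ is algebraic over $\mathbb F_p(Y)$. Let $G$ be the relative algebraic closure of $\mathbb F_p((T_n\cap E)\cup Y)$ in $k_n$. It is separable algebraic over that field, and $k_n|G$ is separable. As $E$ is closed, $E\cap k_n\subseteq G$.

Put $H=G\cap K_n$. By Lemma 17 a), applied inside $k_n$, the extension $k_n|H$ is separable. Hence so is $K_n|H$, and $H$ is pure in $k$.

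Extend $B_n\cap E\subseteq H$ to a $p$-basis $B'$ of $H$. This set is $p$-independent in $k$ and lies in $k^p(B_n)$. Therefore $B'\cup((B\cap E)\setminus B_n)$ is $p$-independent in $k$. It contains $p$-bases of both $H$ and $E$, so it is a $p$-basis of the compositum $N=HE$. Thus $N$ is pure, and $E(X)\subseteq N\subseteq GE\subseteq E(Y)^{\rm sep}$.

*Step 3: conclusion.*

By Step 1, $k$ is the union of a continuous well-ordered chain of closed fields which starts at $\mathbb F_p$ and has countably generated steps. Let $E\subseteq E^+$ be one such step, and let $X\subseteq E^+$ be finite. Take $N$ from Step 2. By Lemma 17 a), $N\cap E^+$ is pure. By Lemma 17 b), it contains a pure field which is finitely generated over $E$ and contains $X$.

So $E^+$ is the union of a countable chain of pure fields which starts at $E$ and has finitely generated steps. Each of these steps is separable and hence has a separating transcendence basis. The union of all these bases, over all $E\subseteq E^+$, is a separating transcendence basis of $k|\mathbb F_p$. □
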